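# The Price of Anarchy of Three-Buyer Sequential Multiunit Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $T$ identical items are auctioned one after another to two buyers with concave valuations and complete information, the price of anarchy is $1-1/e$. We prove that no constant guarantee survives the arrival of a third buyer: for three or more concave buyers the price of anarchy is $O(T^{-1/30})$. The result holds for equilibria in dropout bids, under both the first-price and the second-price rule, and for valuations arbitrarily close to additive.

## 1 Introduction

A seller offers $T$ identical items in $T$ consecutive auctions, to buyers whose valuations are concave and commonly known. For two buyers, Ahunbay and Vetta [2] proved that the equilibrium always obtains a $1-1/e$ fraction of the optimal welfare. We ask whether any constant guarantee holds with more buyers, and show that it already fails with three.

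For every small $\varepsilon>0$ we construct a three-buyer auction with $O(\varepsilon^{-30})$ items. One buyer values every item at $1$. The other two value every item between $\varepsilon$ and $\varepsilon+\varepsilon^4$. In equilibrium, the two weak buyers take all but an $O(\varepsilon)$ fraction of the items, and they take them at price zero. It follows that, for three or more concave buyers, the price of anarchy lies between $1/T$ and $O(T^{-1/30})$. Thus it is bounded away from zero exactly when there are at most two buyers.

The construction starts from a small ambiguity. When the strong buyer concedes items to the weak buyers, one of them must pay for the first item, and sometimes either one may do so. We show that this choice can be amplified into equilibria with very different payoffs. These then serve as rewards and threats for the rest of the auction.

Our strategies depend on the order in which earlier items were won, as the standard multi-buyer model [6, 10] allows. We do not settle the price of anarchy of Markov equilibria, and we do not expect the exponent $1/30$ to be tight.

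### 1.1 Related Work

The two-buyer model is due to Gale and Stegeman [7]; see also Rodriguez [11]. The bound of $1-1/e$ was first claimed by Bae et al. [3]. It was proved by Ahunbay, Lucier and Vetta [1] under a no-overbidding restriction, and in general in [2].

For more buyers, Paes Leme, Syrgkanis and Tardos [10] constructed equilibria that survive the iterated elimination of weakly dominated strategies in each round. Narayan, Prebet and Vetta [9] studied these equilibria for identical items and showed that prices need not decline with three buyers. We use the same concept. Some such refinement is needed, since otherwise even two additive buyers can be very inefficient [8]. With the refinement, additive buyers are fully efficient [10].

Unbounded inefficiency is known for *non-identical* items, with submodular buyers [10] and with a mixture of additive and unit-demand buyers [6]. Those examples use special final items to reward earlier restraint. With identical items, any such reward has to come from the bidding itself. The idea of sustaining cooperation over a finite horizon by choosing among several continuation equilibria goes back to Benoît and Krishna [4]. For identical items and concave valuations, a constant guarantee is known for a different format, the draft auction [5].

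### 1.2 Overview

Section 2 presents the model and a criterion for verifying equilibria. Section 3 defines our auctions and gives an explicit benchmark equilibrium in every subgame. Section 4 amplifies the ambiguity in the benchmark until items are sold for free. Section 5 spreads the free sales over almost the whole auction and proves the main result, Theorem 5.5.

## 2 The Sequential Auction Model

The buyers are $A$, $B$ and $C$. Buyer $i$ has *incremental value* $v_i(k)\ge 0$ for a $k$th item, and $v_i(k)$ is non-increasing in $k$. Each item is sold by a first-price or a second-price auction. As in [10], a buyer may bid $p$ or $p^+$, where $p^+$ beats $p$ at no extra cost. Exact ties follow a fixed priority order that begins with $B$.

### 2.1 Forward Utilities and Equilibria

A *node* records the number $x_i$ of items each buyer has won. The number $t$ of unsold items is its *supply*. For an equilibrium $X$ of the subgame at a node, the *forward utility* $u_i(X)$ is the profit of buyer $i$ in that subgame. It is non-negative, since a buyer can always bid zero.

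Equilibria are built backwards. At a node with $t\ge1$, choose for each buyer $j$ an equilibrium $X^j$, to be played if $j$ wins the current item. The *bid of $i$ against $j$* is
$$b_{ij}=v_i(x_i+1)+u_i(X^i)-u_i(X^j).\tag{1}$$

The round is resolved by an ascending clock that starts at price zero. A buyer may leave once none of its bids against the remaining buyers exceeds the current price. Buyers leave one at a time, and the price rises only when nobody may leave. The last buyer wins at the current price. The price at which a buyer leaves is its *dropout bid*. In the first-price auction for the round, the bids that survive iterated elimination of weakly dominated strategies are those between zero and the dropout bid [9, 10].

By an *equilibrium* we mean a subgame perfect equilibrium in which every round, on or off the path, has the winner and price of a run of this clock. When several buyers may leave at once, the order is chosen separately after each history. For two buyers this is the concept used in [2, 7].

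**Lemma 2.1.** *Let $(k,j,i)$ be an ordering of the buyers and let $p\ge0$. Suppose that:*

*(a) $b_{kj},\,b_{ki},\,b_{ji}\le p$.*

*(b) If $p>0$, there is a pair $\{h,h'\}$ with $b_{hh'},b_{h'h}\ge p$, such that $i\in\{h,h'\}$ or $b_{ih}\ge p$. If $p=0$, then $i=B$ or $b_{iB}\ge0$.*

*Then there is an equilibrium in which $i$ wins at price $p$ and $X^i$ follows.*

*Proof.* Below price $p$, the buyers $h$ and $h'$ keep each other in the auction, and they keep $i$ in too. At price $p$, condition (a) lets $k$ and then $j$ leave, if they are still present. So $i$ can win the clock at price $p$.

Let $i$ bid $p^+$. If $p>0$, let a buyer $i'\in\{h,h'\}\setminus\{i\}$ with $b_{ii'}\ge p$ bid $p$. All other bids are zero. A loser can take the item only by paying at least $p$, which is unprofitable by (a). The winner can avoid paying $p$ only by losing to $i'$, or to $B$ when $p=0$. This is unprofitable by (b). The argument applies to both payment rules. ∎

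With three buyers, the order of departure can affect forward utilities.

> **Example 1.** Let $T=6$. Buyer $A$ values every item at $3$, while $B$ and $C$ each want one item at value $1$. If $A$ wins the first item, it buys the other five at price $1$, for a forward utility of $10$. If $B$ wins the first item, then $A$ lets $C$ have one item for free and takes four for free, for a forward utility of $12$. The case of $C$ is symmetric. Hence $b_{AB}=b_{AC}=b_{BA}=b_{CA}=1$ and $b_{BC}=b_{CB}=0$. Everyone leaves at price $1$. The utilities are $(12,0,1)$ if $B$ is last and $(12,1,0)$ if $C$ is last.

### 2.2 Social Welfare and Efficiency

The *efficiency* of an equilibrium is the total value of its allocation divided by the largest total value of any allocation. The *price of anarchy* for $T$ items and a given number of buyers is the infimum of the efficiency over all concave valuations and all equilibria. We record the standard lower bound.

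**Claim 2.2.** *Every equilibrium has efficiency at least $1/T$.*

*Proof.* Let $p$ be the first price. Each loser's bid against the winner is at most $p$. So by (1), every buyer $i$, including the winner, has utility at least $v_i(1)-p$. Welfare is total utility plus revenue, so it is at least $\max_i v_i(1)$. By concavity, the optimum is at most $T\max_i v_i(1)$. ∎

## 3 A Family of Auctions

### 3.1 The Valuations

Fix an integer $m\ge10$ and put
$$\varepsilon=\frac1m,\qquad L=1000m^4,\qquad M=4L^2+3,\qquad \alpha=\frac{3M-1}{4},\qquad\beta=\frac{M+1}{2},$$
$$d_0=3M^2,\qquad d^*=d_0+\alpha+3\le 4M^2,\qquad e^*=3d_0+2\le10M^2.$$
The numbers $\alpha$ and $\beta$ are integers, with $2\beta-1=M$, $2\alpha-\beta=M-1$ and $\alpha-\beta\ge2$. Let $T$ be any integer with $T\ge100m^2M^3L$, and set $w=\lceil T/L\rceil\ge100m^2M^3$.

Define levels by $c_{L+1}=\varepsilon$ and $c_j=c_{j+1}+(1-c_{j+1})/M$ for $1\le j\le L$. Then
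$$\varepsilon\le c_j\le\varepsilon+L/M\le\varepsilon+\varepsilon^4.$$
The valuations are as follows.

- $v_A(k)=1$ for every $k$.
- $v_B(k)=c_j$, for the least $j\ge1$ with $k\le jw+d^*$.
- $v_C(k)=c_j$, for the least $j\ge1$ with $k\le jw+e^*$.

These are concave, and the optimal welfare is $T$. Since $A$ is additive, we describe a node by $x_B$, $x_C$ and $t$.

A node lies in *block* $j$ if $j\ge1$ is least such that $x_B<jw+d^*$ or $x_C<jw+e^*$. Its *coordinates* are
$$d=\max(jw+d^*-x_B,\,0),\qquad e=\max(jw+e^*-x_C,\,0).$$
These count the further items that $B$ and $C$ value at $c_j$.

### 3.2 Structural Results

Within block $j$, write $f=c_{j+1}$ and $\Delta=c_j-c_{j+1}=(1-f)/M$. The *profile* $(a,y,z)$ of an equilibrium at a node with coordinates $(d,e)$ and supply $t$ is defined by
$$u_A=(1-f)(t-d-e)+\Delta a,\qquad u_B=\Delta(d-y),\qquad u_C=\Delta(e-z).$$
Profile $\mathbf 0=(0,0,0)$ describes the outcome in which $A$ concedes $d+e$ items and every item sells at price $f$. We always have $y\le d$ and $z\le e$. At supply zero the profile is $(M(d+e),d,e)$.

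In Sections 3 and 4, bids and prices are *normalized*: the number $q$ stands for the *real* amount $f+\Delta q$. Suppose $d,e\ge1$, and let $X^A$, $X^B$, $X^C$ have profiles $(a,y,z)$, $(a_B,y_B,z_B)$, $(a_C,y_C,z_C)$. Substituting in (1) gives
$$\begin{aligned}
b_{AB}&=a-a_B, & b_{BA}&=y-y_B, & b_{CA}&=z-z_C,\\
b_{AC}&=a-a_C, & b_{BC}&=y_C-y_B, & b_{CB}&=z_B-z_C.
\end{aligned}\tag{2}$$
A sale at price $q$ to $A$, $B$ or $C$ produces, respectively, the profile
$$(a-q,\,y,\,z),\qquad(a_B,\,y_B+q,\,z_B),\qquad(a_C,\,y_C,\,z_C+q).$$

If $d=0$, then $B$ values the next item at no more than $f$. Its forward utility will be zero in every equilibrium we use at such a node and at its children, so its normalized bids are at most $0$. We then place $B$ first in the ordering of Lemma 2.1 and ignore it. The formulas for $A$ and $C$ remain valid. The case $e=0$ is symmetric.

**Lemma 3.1.** *With the notation above:*

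*(a) Suppose $(y,z)=(d,e)$, and let $q=\max(b_{BA},b_{CA})\ge1$. If $b_{Ah}\ge q$ for a buyer $h$ attaining this maximum, then $A$ can win at price $q$.*

*(b) Suppose $X^B$ and $X^C$ have profile $\mathbf 0$. If $e\ge1$ and $0\le a\le z$, there is an equilibrium with profile $(0,0,a)$. If $d\ge1$ and $0\le a\le y$, there is one with profile $(0,a,0)$.*

*(c) Suppose $d,e\ge1$ and $X^B$ and $X^C$ have profile $\mathbf 0$. If $a\ge0$ and $y,z\le0$, there is an equilibrium with profile $(a,y,z)$.*

*Proof.* We apply Lemma 2.1, noting that all real prices here are positive. For (a), use the ordering $(B,C,A)$ and the pair $\{A,h\}$. Here $b_{BC}\le b_{BA}$ because $y_C\le d$. For the first part of (b), use price $a$, the ordering $(A,B,C)$ and the pair $\{A,C\}$. The second part is symmetric. For (c), use price $0$, the ordering $(B,C,A)$ and the pair $\{B,C\}$. ∎

Call an equilibrium *contested* if $A$ wins every remaining item at a price of at least $1$, and its profile $(a,d,e)$ has $a\ge0$. We call $a$ its *surplus*. It equals $M(d+e)$ minus the sum of the prices, so $a\le M(d+e)-t$. The continuation of a contested equilibrium is contested.

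### 3.3 A Benchmark Equilibrium

When the supply is small, $A$ buys everything. When it is large, $A$ concedes $d+e$ items to bring the price down. The change occurs at the following *threshold*, defined for $(d,e)\ne(0,0)$ with $\kappa=\min(d,e)$:
$$F(d,e)=\begin{cases}\beta\,(\max(d,e)+1) & \kappa=0,\\ \alpha\,(\kappa+1)+\beta\max(d,e) & \kappa\ge1.\end{cases}$$
Lowering either coordinate by one lowers $F$ by at least $\beta$. Also $F(d,e)\ge\beta(\max(d,e)+1)$, and $F(d,e)\le M(d+e)$ when $\kappa\ge3$.

**Theorem 3.2.** *Consider a node with coordinates $(d,e)$ and supply $t$, and let $F=F(d,e)$.*

*(a) If $t<F$, there is a contested equilibrium. Its surplus is $\kappa$ when $t=F-1$. If $\max(d,e)\ge T/\beta$, all of its prices equal $1$.*

*(b) If $t=F$, there are equilibria with profiles $(0,\kappa,0)$ and $(0,0,\kappa)$.*

*(c) If $t>F$, there is an equilibrium with profile $\mathbf 0$.*

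We call these the *benchmark* equilibria.

*Proof.* We use induction on $t$, over all blocks together. The case $t=0$ is immediate.

A child whose coordinates relative to block $j$ are $(0,0)$ lies in block $j+1$, where one of its coordinates is $w\ge T/\beta$. By induction, $A$ wins every item there at real price $c_{j+1}=f$. In the normalization of block $j$, this is profile $\mathbf 0$.

Assume by symmetry that $d\le e$. Use benchmark equilibria at all three children. If a child is at its threshold, choose $X^B$ with $y_B=0$ and $X^C$ with $z_C=0$.

Suppose $1\le t<F$, so that $X^A$ is contested. By (2), $b_{BA}$ is $1$ for $t\le F(d-1,e)$ and is $d$ afterwards. Likewise, $b_{CA}$ is $1$ for $t\le F(d,e-1)$ and is $e$ afterwards. When the relevant coordinate is $1$, the two values agree. The larger of the two bids is as follows.

| Case | Larger bid at supply $t$ | Sum over $1\le t\le F-1$ |
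|---|---|---|
| $d=0$ | $1$ up to $F-\beta$, then $e$ | $\beta e+e(\beta-1)$ |
| $d=1$ | $1$ up to $F-\beta$, then $e$ | $2\alpha+\beta(e-1)+e(\beta-1)$ |
| $2\le d<e$ | $1$ up to $F-\alpha$, $d$ up to $F-\beta$, then $e$ | $\alpha d+\beta e+d(\alpha-\beta)+e(\beta-1)$ |
| $2\le d=e$ | $1$ up to $F-\alpha$, then $e$ | $(\alpha+\beta)d+d(\alpha-1)$ |

Each sum equals $M(d+e)-d$.

To apply Lemma 3.1(a), let $h$ make the larger bid $q$. If $X^h$ is contested, then $q=1$ and all prices in $X^A$ are $1$. So $a=M(d+e)-(t-1)$ and $b_{Ah}\ge M$. Otherwise $a_h=0$, and $b_{Ah}=a\ge q$ because the sum of the prices never exceeds $M(d+e)$. Hence $A$ wins at the tabulated price, and the surplus at $t=F-1$ is $d$. If $e\ge T/\beta$, the children's thresholds are at least $\beta e\ge T$, so every price is $1$. This proves (a).

If $t\ge F$, then $X^B$ and $X^C$ have profile $\mathbf 0$. Lemma 3.1(b) gives (b) with $a=d$, and gives (c) with $a=0$. ∎

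**Corollary 3.3.** *In every benchmark equilibrium, $u_B\le d/M$, $u_C\le e/M$, and*
$$(1-\varepsilon)t-w/2\ \le\ u_A\ \le\ (1-\varepsilon)t .$$

*Proof.* The upper bounds follow from $y,z\ge0$, $\Delta\le1/M$ and $a\le M(d+e)$. If $\max(d,e)\ge T/\beta$, then $u_A=(1-c_j)t$. Otherwise $d+e\le4T/M$, and $a\ge0$ gives $u_A\ge(1-c_j)t-4T/M$. Finally, $(c_j-\varepsilon)t+4T/M\le(L+4)Lw/M\le w/2$. ∎

## 4 Delayed Concessions and Free Items

Fix a block $i$ with $2iw+50M^3\le T$, so that every node mentioned in this section exists.

In the benchmark, a weak buyer who triggers the concession of $A$ can count on the other weak buyer to pay for it. If it expects to pay for the concession itself, it bids less. Buyer $A$ can then afford to resist a little longer. We first accumulate this effect, and then use it to obtain free items.

### 4.1 Accumulating Delay

For $1\le d\le e$, say that $(d,e)$ has *delay $k$ with surplus $\sigma$* if there is a contested equilibrium with surplus $\sigma$ at supply $F(d,e)+k-1$. There are then contested equilibria at all smaller supplies. By Theorem 3.2, every such $(d,e)$ has delay $0$ with surplus $d$.

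Suppose $(d,e)$ has delay $k$ with surplus $\sigma$. Applying Lemma 3.1 with benchmark $X^B$ and $X^C$ gives two facts.

- **(D1)** At supply $F(d,e)+k$ there is an equilibrium with profile $(0,\sigma,0)$ if $\sigma\le d$, and one with profile $(0,0,\sigma)$ if $\sigma\le e$.
- **(D2)** If $\sigma\ge e$, then $(d,e)$ has delay $k+1$.

**Lemma 4.1.** *Let $2\le d<e$. Suppose $(d-1,e)$ has delay $j$ with surplus $\sigma_B$, and $(d,e-1)$ has delay $k$ with surplus $\sigma_C$, where $j\le k+1$. Choose $g\in\{0,\sigma_B\}$ with $g\le d-1$, and $g'\in\{0,\sigma_C\}$ with $g'\le e-1$. Put*
$$\sigma=d-j-d(k-j)+g+\min(g',\,e-d).$$
*If $\sigma\ge0$, then $(d,e)$ has delay $k$ with surplus $\sigma$.*

*Proof.* Write $F=F(d,e)$. The thresholds of the two children are $F_B=F-\alpha$ and $F_C=F-\beta$, and $F_B+j+1\le F_C+k$. We build contested equilibria at supplies $t=1,\dots,F+k-1$, each serving as $X^A$ for the next.

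Take $X^B$ contested while $t\le F_B+j$. At $t=F_B+j+1$, take it with $a_B=0$ and $y_B=g$. This exists by (D1) if $g>0$, and by Theorem 3.2 if $g=0$. Afterwards, take it with profile $\mathbf 0$. Choose $X^C$ in the same way, using $F_C$, $k$ and $z_C=g'$. The larger bid against $A$ is then
$$q=\begin{cases}
1 & t\le F_B+j,\\
d-g & t=F_B+j+1,\\
d & F_B+j+1<t\le F_C+k,\\
\max(d,\,e-g') & t=F_C+k+1,\\
e & F_C+k+1<t\le F+k-1.
\end{cases}$$
The sum of these prices exceeds the sum in the proof of Theorem 3.2 by $j+d(k-j)-g-\min(g',e-d)$. It therefore equals $M(d+e)-\sigma$.

In the first range, $b_{AB}\ge M$ as before. In the other ranges, some buyer $h$ making the larger bid has $a_h=0$, and $b_{Ah}=a\ge q$ because $\sigma\ge0$. So Lemma 3.1(a) applies at every step. ∎

**Lemma 4.2.** *Let $0\le k\le M$ and $3d_0\le e\le4d_0$. Then $(d_0+k,e)$ has delay $k$ with surplus $\sigma_k=d_0-k(k-1)/2$.*

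*Proof.* Note that $2M^2\le\sigma_k\le d_0$. Put $e_0=2d_0$ and $e_k=e_{k-1}+4k+1$, so that $e_M=2d_0+2M^2+3M\le3d_0$. We prove the statement for all $e_k\le e\le4d_0$, by induction on $k$. The case $k=0$ is Theorem 3.2. Now let $k\ge1$ and $d=d_0+k$.

*Raising the delay.* Let $e_{k-1}<e\le4d_0$. Suppose $(d,e-1)$ has delay $\ell\le k-1$ with surplus $\sigma_C\le e-1$. Apply Lemma 4.1 with $g'=\sigma_C$ and with
$$(j,g)=\begin{cases}(\ell+1,\ 0)&\ell<k-1,\\(\ell,\ \sigma_{k-1})&\ell=k-1.\end{cases}$$
The quantity $d-j-d(\ell-j)+g$ equals $2d-\ell-1$ in the first case and $d+\sigma_k$ in the second. Both are at least $d$. So $(d,e)$ has delay $\ell$ with surplus at least $\min(\sigma_C+d,\,e)$.

Since $4d>4d_0$, the surplus reaches the current value of $e$ within four increments of $e$. Then (D2) raises the delay to $\ell+1$. Starting from delay $0$ at $e_{k-1}$, we obtain delay $k$ at some $e\le e_{k-1}+4k<e_k$.

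*Keeping the delay.* Suppose $(d,e-1)$ has delay $k$, where $e_{k-1}<e\le4d_0$. Apply Lemma 4.1 with $j=k-1$, $g=\sigma_{k-1}$ and $g'=0$. Then $(d,e)$ has delay $k$ with surplus $\sigma_{k-1}-(k-1)=\sigma_k$. Repeating this covers all $e_k\le e\le4d_0$. ∎

### 4.2 Selling at Price Zero

The delays now exceed the gaps between neighbouring thresholds. So $A$ may concede at a node, and yet go on resisting if a weak buyer wins there. This makes the weak buyers unwilling to win, even at real price zero.

Real price zero is the normalized price $-Z$, where $Z=f/\Delta\le M$. Let $t_0=F(d^*,e^*)+2\le14M^3$. In block $i$, the coordinates $(d^*,e^*)$ describe the nodes with $x_B=x_C=iw$.

**Theorem 4.3.** *There is a number $\lambda_i\in[0,t_0]$ with the following property. At $x_B=x_C=iw$ and every supply $t\ge t_0$, there is an equilibrium with*
$$u_A=t-\lambda_i,\qquad u_B=\Delta d^*+f,\qquad u_C=\Delta e^*+f .$$
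*In it, all but at most the last $t_0$ items are sold at real price zero.*

*Proof.* We make four sales at price $-Z$, each justified by Lemma 2.1 and (2).

*Step 1.* Let $d=d^*-1=d_0+\alpha+2$ and $e\in\{e^*-1,e^*\}$. Consider $(d,e)$ at supply $F(d,e)+2$, so that the children have supply $F(d,e)+1$. Choose their equilibria as follows.

- $X^A$ is the benchmark, with profile $\mathbf 0$.
- $X^B$ has profile $(0,\sigma_{\alpha+1},0)$. This exists by Lemma 4.2 and (D1), as $F(d-1,e)+\alpha+1=F(d,e)+1$.
- $X^C$ is contested. This exists because $(d,e-1)$ has delay $\alpha+2$, and $F(d,e-1)+\alpha+1\ge F(d,e)+1$.

Then $b_{CA}=b_{CB}=-(e-1)$ and $b_{BA}=-\sigma_{\alpha+1}$ are all at most $-Z$, while $b_{AB}=0\ge-Z$. With the ordering $(C,B,A)$, buyer $A$ wins at price $-Z$. The resulting profile is $(Z,0,0)$. By Lemma 3.1(c), this profile is available at $(d,e)$ for all larger supplies too.

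*Step 2.* Consider $(d^*,e^*-1)$ at supply $F(d^*,e^*-1)+2$. Let $X^A$ have profile $\mathbf 0$, and let $X^B$ have profile $(Z,0,0)$ from Step 1. Let $X^C$ be contested, which is possible because $(d^*,e^*-2)$ has delay $\alpha+3$.

Then $b_{CA}=b_{CB}=-(e^*-2)\le-Z$ and $b_{AB}=-Z$. With the ordering $(C,A,B)$, buyer $B$ wins at price $-Z$. The resulting profile is $(Z,-Z,0)$. By Lemma 3.1(c), it is again available for all larger supplies.

*Step 3.* Consider $(d^*,e^*)$ at supply $t_0$. Let $X^A$, $X^B$, $X^C$ have profiles $\mathbf 0$, $(Z,0,0)$, $(Z,-Z,0)$. Then $b_{AB}=b_{AC}=b_{BC}=-Z$ and $b_{CB}=0$. With the ordering $(A,B,C)$, buyer $C$ wins at price $-Z$. The resulting profile is $(Z,-Z,-Z)$.

*Step 4.* Consider $(d^*,e^*)$ at supply $t>t_0$. Inductively, let $X^A$ have profile $(a,-Z,-Z)$ with $a=(t-t_0)Z$. Let $X^B$ and $X^C$ have profiles $\mathbf 0$ and $(Z,-Z,0)$. Then $b_{BC}=b_{BA}=b_{CA}=-Z$ and $b_{AB}=a\ge0$. With the ordering $(B,C,A)$, buyer $A$ wins at price $-Z$.

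Thus the profile $((t-t_0+1)Z,-Z,-Z)$ is available for every $t\ge t_0$. Since $\Delta Z=f$, it gives the stated utilities with $\lambda_i=(1-f)(d^*+e^*)+f(t_0-1)\in[0,t_0]$. ∎

## 5 The Price of Anarchy with Three Concave Buyers

From now on all bids and prices are real. We let $B$ and $C$ win in turn. *Position* $s$ means $(x_B,x_C)=(\lceil s/2\rceil,\lfloor s/2\rfloor)$. At position $s$, the *mover* $\mu$ is $B$ if $s$ is even and $C$ if $s$ is odd. The other weak buyer is $\nu$. Put $W=2w$ and $s_i=iW$, so that Theorem 4.3 applies at position $s_i$.

Let $n_1=50M^3$. Suppose $i\ge1$, $0\le r\le s_i$ and $n_1\le n\le T-s_i$. An *$(i,r,n)$-plan* is an equilibrium at position $s_i-r$ with supply $n+r$, in which the movers win the first $r$ items and the equilibrium of Theorem 4.3 follows. Let $\pi_h$ be the total that $h\in\{B,C\}$ pays in those $r$ rounds. The plan is *free* if $\pi_B=\pi_C=0$. Its forward utilities are
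$$u_A=n-\lambda_i,\qquad u_h=G_h(i,r)-\pi_h .$$
Here $G_h(i,r)$ is the value to $h$ of its $iw-x_h\ge\lfloor r/2\rfloor$ purchases, plus its utility in Theorem 4.3. The latter lies in $[0,11M]$.

Our goal is a free plan from position $0$ with $n=O(\varepsilon T)$. We extend plans backwards, one round at a time, using the next lemma.

**Lemma 5.1.** *Suppose that $b_{\nu\mu}\le0$ and $b_{\mu\nu}\ge\max(0,b_{\nu A})$. Suppose also that $b_{A\mu}\le0$ or $b_{\mu A}\ge b_{A\mu}$. Then the mover can win at price*
$$p=\max\big(0,\ b_{A\mu},\ \min(b_{A\nu},b_{\nu A})\big).$$

*Proof.* Apply Lemma 2.1. If $b_{A\nu}\le p$, use the ordering $(A,\nu,\mu)$. Otherwise $b_{\nu A}\le p$, and we use $(\nu,A,\mu)$. If $p=b_{A\mu}>0$, use the pair $\{A,\mu\}$. If $p=\min(b_{A\nu},b_{\nu A})>0$, use the pair $\{\nu,A\}$ and the inequality $b_{\mu\nu}\ge p$. If $p=0$, then either $\mu=B$, or $\nu=B$ and $b_{\mu B}\ge0$. ∎

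In every application, $X^\nu$ is a benchmark equilibrium and $X^\mu$ is an $(i,r-1,n)$-plan. Write $\theta=v_\nu(x_\nu+1)+u_\nu(X^\nu)$ and $G_h=G_h(i,r)$. By (1),
$$\begin{aligned}
b_{\nu\mu}&=\theta-G_\nu+\pi_\nu(X^\mu), & b_{\mu\nu}&=G_\mu-\pi_\mu(X^\mu)-u_\mu(X^\nu),\\
b_{\nu A}&=\theta-u_\nu(X^A), & b_{\mu A}&=G_\mu-\pi_\mu(X^\mu)-u_\mu(X^A).
\end{aligned}\tag{3}$$

**Claim 5.2.** *Let $r\ge30M^2$. Then $G_h(i,r)\ge\varepsilon r/3$. Moreover, $\theta\le r/M$, and the benchmark utilities of $B$ and $C$ at position $s_i-r$ and at its $\nu$-child are at most $r/M$.*

*Proof.* Each of the at least $\lfloor r/2\rfloor$ purchases is worth at least $\varepsilon$. The nodes in question lie in block $i$ or earlier, so their coordinates are at most $\lceil r/2\rceil+e^*\le r-M$. Now apply Corollary 3.3 and $v_\nu\le1$. ∎

### 5.1 Short Plans

In the benchmark, $A$ pays about $\varepsilon$ per item. It is therefore willing to give up about $\varepsilon n$ items in order to receive $n$ items almost for free.

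**Lemma 5.3.** *If $r+n_1\le\varepsilon n$, there is a free $(i,r,n)$-plan.*

*Proof.* We use induction on $r$. The case $r=0$ is Theorem 4.3. Let $r\ge1$. By induction, there are free plans for $(i,r-1,n-1)$ and for $(i,r-1,n)$.

We first show that, at position $s_i-r$ with supply at least $n$ and with benchmark $X^A$ and $X^\nu$,
$$\theta\le G_\nu\qquad\text{and}\qquad G_\mu-u_\mu(X^\nu)\ge\max\big(0,\ \theta-u_\nu(X^A)\big).\tag{4}$$
If $r\ge30M^2$, this follows from Claim 5.2 and $\varepsilon/3\ge2/M$. If $r<30M^2$, the node lies in block $i$. Its coordinates $\delta_B,\delta_C$ sum to at most $44M^2$, so its threshold is at most $44M^3<n-1$. Both benchmark equilibria therefore have profile $\mathbf 0$. Hence
$$\theta=f+\Delta\delta_\nu,\qquad u_\nu(X^A)=\Delta\delta_\nu,\qquad u_\mu(X^\nu)=\Delta\delta_\mu .$$
Each purchase in this block is worth $c_i\ge\Delta$, so $G_h\ge\Delta\delta_h+f$. This gives (4).

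Next we build an $(i,r,n-1)$-plan. Let $X^\mu$ be the free $(i,r-1,n-1)$-plan, and let $X^A$ be the benchmark. By Corollary 3.3,
$$b_{A\mu}\le1+(1-\varepsilon)(n+r-2)-(n-1-\lambda_i)\le r+t_0+1-\varepsilon n\le0 .$$
By (3) and (4), Lemma 5.1 applies. We obtain an $(i,r,n-1)$-plan with $\pi_\nu=0$.

Finally, take this plan as $X^A$, and take the free $(i,r-1,n)$-plan as $X^\mu$. Then $b_{A\mu}=1+(n-1-\lambda_i)-(n-\lambda_i)=0$ and $b_{\nu A}=\theta-G_\nu\le0$. By (3) and (4), Lemma 5.1 applies again, now with price $0$. ∎

### 5.2 Long Plans

Buyer $A$ lets an item go for free if winning it would only lead to another plan with the same target $s_i$. That other plan need not be free. Its first $2m$ items can be bought by outbidding $A$, provided the weak buyers would be worse off after losing. We arrange this with plans aimed at the previous target $s_{i-1}$. In this way each additional unit of $n$ lengthens the free plans by $2m$.

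Define
$$n_0=\varepsilon Lw,\qquad r_1=\frac{\varepsilon n_0}{2}=500m^2w,\qquad\rho(n)=r_1+2m(n-n_0),\qquad D(r,n)=r-\varepsilon(n+r).$$
The quantity $D(r,n)$ approximates how much $A$ prefers the benchmark to an $(i,r,n)$-plan.

**Theorem 5.4.** *Let $i\ge1$, $0\le r\le s_i$ and $n_0\le n\le T-s_i$.*

*(a) If $r\le\rho(n)$, there is a free $(i,r,n)$-plan.*

*(b) If $r_1\le r\le\rho(n)+2m$, there is an $(i,r,n)$-plan with $\pi_B,\pi_C\le5mW$. If also $D(r,n)\ge2W$, it can be chosen with $\pi_B,\pi_C\ge m(W-t_0)$.*

*Proof.* Call a plan *safe* if $r\ge r_1/2$ and $\pi_B,\pi_C\le5mW$. By Claim 5.2, a safe plan gives each weak buyer a forward utility of at least $\varepsilon r_1/6-5mW\ge10W$. At the same positions, $\theta$ and the benchmark utilities of the weak buyers are at most $T/M\le W$. So (3) yields two facts.

- If $X^\mu$ is safe, then $b_{\nu\mu}\le0$, $b_{\nu A}\le W$ and $b_{\mu\nu}\ge9W$. In particular, the first two hypotheses of Lemma 5.1 hold.
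- If $X^A$ is also a safe plan, with any target, then $b_{\nu A}\le0$.

We prove (a) and (b) together, for all $i$, by induction on the supply $n+r$.

*Part (a).* If $r\le r_1$, then $r+n_1\le2r_1\le\varepsilon n$ and Lemma 5.3 applies. Otherwise $n>n_0$ and $r_1<r\le\rho(n-1)+2m$. By induction, we may take for $X^\mu$ a free $(i,r-1,n)$-plan, and for $X^A$ an $(i,r,n-1)$-plan from (b). Both are safe, and $b_{A\mu}=0$. By Lemma 5.1, the mover wins at price $0$.

*Part (b).* By induction there is a free $(i,r-2m,n)$-plan. We extend it backwards through $r'=r-2m+1,\dots,r$, using the plan built so far as $X^\mu$. Each weak buyer moves in $m$ of these rounds. Every price will be at most $5W$, so all the intermediate plans are safe. Write $D=D(r,n)$, and note that $|D(r',n)-D|\le2m$.

*Case 1: $D\le4W$.* In each round let $X^A$ be the benchmark. By Corollary 3.3, the bid $b_{A\mu}=1+u_A(X^A)-n+\lambda_i$ satisfies
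$$-w/2\ \le\ b_{A\mu}-\big(D(r',n)+\varepsilon+\lambda_i\big)\ \le\ 0 .$$
As $\varepsilon+t_0+2m\le w/2$, we get $|b_{A\mu}-D|\le w$. In particular $b_{A\mu}\le5W$, whereas $b_{\mu A}\ge9W$. By Lemma 5.1, the mover wins at a price of at most $5W$. If $D\ge2W$, this price is at least $W$. Summing over each buyer's $m$ purchases gives the required bounds.

*Case 2: $D>4W$.* In the round with index $r'$, we want $X^A$ to be an $(i-1,\,r'-W,\,n+W-1)$-plan. Such a plan has the correct position $s_i-r'$ and supply $n+r'-1$. Moreover,
$$D(r'-W,\ n+W-1)=D(r',n)-W+\varepsilon\ge2W .$$
This implies $r'-W\ge\varepsilon n\ge r_1$, and hence $i\ge2$. We also have $r'-W\le\rho(n+W-1)+2m$ and $s_{i-1}+n+W-1\le T$. So by induction, (b) supplies a safe plan $X^A$ in which each weak buyer pays at least $m(W-t_0)$.

With this choice, the bid of $A$ against the mover is the same in all $2m$ rounds:
$$b_{A\mu}=1+(n+W-1-\lambda_{i-1})-(n-\lambda_i)=W+\lambda_i-\lambda_{i-1}\in[W-t_0,\ W+t_0].$$
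It remains to check that the mover is willing to pay this amount. In $X^\mu$ the mover pays it at most $m-1$ times. Aiming at $s_i$ rather than $s_{i-1}$ gives the mover $w$ more items, so
$$G_\mu(i,r')-G_\mu(i-1,r'-W)\ge\varepsilon w-11M .$$
By (3),
$$b_{\mu A}\ \ge\ \varepsilon w-11M+m(W-t_0)-(m-1)(W+t_0)\ \ge\ W+t_0 .$$
The last inequality holds because $\varepsilon w\ge100mM^3\ge2mt_0+11M$.

By Lemma 5.1, the mover wins at price $b_{A\mu}$. Each weak buyer therefore pays between $m(W-t_0)$ and $m(W+t_0)\le5mW$ in total. ∎

We can now prove the main result.

**Theorem 5.5.** *Let $m\ge10$ be an integer, let $\varepsilon=1/m$, and let $T\ge10^{25}m^{30}$. There is a sequential auction of $T$ identical items to three buyers with concave valuations such that:*

*(a) One buyer has incremental value $1$ for every item, and all incremental values of the other two lie in $[\varepsilon,\varepsilon+\varepsilon^4]$.*

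*(b) Under either payment rule, there is an equilibrium with efficiency at most $6\varepsilon$, in which all but at most $\varepsilon T$ items are sold at price zero.*

*Proof.* We have $10^{25}m^{30}\ge100m^2M^3L$, so the auction of Section 3.1 is defined and satisfies (a).

Let $i=L(1-3\varepsilon)/2$, which is an integer, and let $n=T-s_i$. Since $s_i=Lw-3n_0$ and $Lw-L<T\le Lw$, we have $2n_0\le n\le3n_0$. Therefore
$$\rho(n)\ge2mn_0=2Lw\ge s_i .$$
By Theorem 5.4(a), there is a free $(i,s_i,n)$-plan. This is an equilibrium of the whole auction.

In it, $A$ wins at most $n\le3\varepsilon Lw\le4\varepsilon T$ items. Every other item is worth at most $2\varepsilon$ to its winner. So the welfare is at most $6\varepsilon T$, while the optimum is $T$. By Theorem 4.3, at most $t_0\le\varepsilon T$ items have a positive price. ∎

**Corollary 5.6.** *For any number of buyers that is at least three, the price of anarchy of sequential auctions of $T$ identical items with concave valuations is at least $1/T$ and at most $O(T^{-1/30})$.*

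*Proof.* The lower bound is Claim 2.2, whose proof applies to any number of buyers. For three buyers, the upper bound follows from Theorem 5.5 with $m=\lfloor(T/10^{25})^{1/30}\rfloor$.

For more buyers, add buyers whose values are all zero. If one of them wins an item, play the benchmark equilibrium in the rest of the auction. All their bids (1) are zero, so they can leave first in every round, and the construction is unchanged. ∎
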